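\documentclass[a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{construction}{Construction}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\dgon}{dgon}

\title{Computing the gonality sequence of a graph is $\Sigma_2^p$-complete}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-th gonality $\dgon_r(G)$ of a graph $G$ is the least degree of a divisor of Baker--Norine rank at least $r$. We prove that deciding whether $\dgon_r(G)\le d$, given $G$, $r$ and $d$, is complete for $\Sigma_2^p$, the second level of the polynomial hierarchy. This holds for multigraphs, for simple bipartite graphs and for metric graphs with unit edge lengths. We also show that if the metric graph of $G$ has a divisor of degree $d$ and rank at least $r$, then so does a regular subdivision of $G$ of order at most $d!$.
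\end{abstract}

\section{Introduction}
Brill--Noether theory asks for which $r$ and $d$ a compact Riemann surface carries a divisor of degree $d$ and rank at least $r$. The answer is recorded in its gonality sequence, whose first term is the gonality. The same question can be asked for finite graphs and for metric graphs. We determine its computational complexity in both settings.

\paragraph{Divisorial gonality}
In the theory of Baker and Norine \cite{BN}, a divisor on a graph is a configuration of chips on the vertices. It has rank at least $r$ if, wherever an opponent removes $r$ chips, all resulting debt can be cleared by chip-firing moves. The least number of chips for which this is possible is $\dgon_r(G)$. The \emph{gonality sequence} of $G$ is $\dgon_1(G),\dgon_2(G),\dots$.

\paragraph{Metric gonality}
If every edge is regarded as an interval of length one, chips may also lie inside edges. This gives the gonality sequence of a metric graph, or tropical curve, $\Gamma(G)$. Van Dobben de Bruyn, Smit and van der Wegen \cite{DSW} showed that it can differ from the sequence of $G$, so hardness for one does not automatically carry over to the other.

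\paragraph{Computational complexity}
Gijswijt, Smit and van der Wegen \cite{GSW} proved that computing $\dgon_1$ is NP-hard. Morrison and Tolley \cite{MT} extended this to every fixed $r$. For fixed $r$ the decision problem lies in NP, as the opponent has only polynomially many moves. Kiss and T\'othm\'er\'esz \cite{KT} proved that computing the rank of a single given divisor is NP-hard. We show that the difficulty of finding a divisor and the difficulty of checking it occur together.

\begin{theorem}\label{main}
Given a graph $G$ and positive integers $r,d$ in unary, it is $\Sigma_2^p$-complete to decide whether $\dgon_r(G)\le d$, even for simple bipartite graphs. It is also $\Sigma_2^p$-complete to decide whether $\dgon_r(\Gamma(G))\le d$.
\end{theorem}

From \cite{GSW} we take the idea of using large bundles of parallel edges to make vertices fire together. The further task is to let the opponent operate many switches, at one chip each, while preventing the divisor from disabling them.

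\paragraph{Bounds on gonality}
Baker \cite{Baker} conjectured that $\dgon_r(G)\le d$ whenever $d\ge r$ and $(r+1)(g-d+r)\le g$, where $g$ is the first Betti number. This is the central open problem of the area, and we do not settle it. Theorem~\ref{main} concerns arbitrary triples $(G,r,d)$, and it limits what general methods for bounding gonality can achieve. Unless $\mathrm{NP}=\mathrm{coNP}$, true upper bounds on $\dgon_r$ do not always have short, efficiently checkable certificates. Unless $\Sigma_2^p=\Pi_2^p$, true lower bounds do not always have them either, even if the verifier may use an NP oracle.

\section{Definitions and notation}

\subsection{Graphs and divisors}
Graphs are finite, connected and loopless, and may have parallel edges. The Laplacian $Q$ of a graph $G=(V,E)$ acts on $x\in\Z^V$ by
\[
(Qx)(v)=\sum_{e=vw}\bigl(x(v)-x(w)\bigr).
\]
A \emph{divisor} is a vector $D\in\Z^V$, and its \emph{degree} is the sum of its entries. It is \emph{effective} if $D\ge0$. The divisors $D+Qx$ with $x\in\Z^V$ are \emph{equivalent} to $D$. We say that $D$ has \emph{rank at least $r$} if for every effective divisor $F$ of degree $r$ there is an $x$ with $D+Qx\ge F$. We call $F$ a \emph{demand} and $x$ a \emph{response} to it.

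An effective divisor $D$ is \emph{$q$-reduced} if every nonempty $U\subseteq V\setminus\{q\}$ contains a vertex $v$ that has more than $D(v)$ edges to $V\setminus U$. Every effective divisor is equivalent to an effective $q$-reduced one \cite{BN}.

\begin{lemma}\label{script}
Let $D$ be effective and $q$-reduced, and suppose that $D+Qx\ge0$ and $x(q)=0$. Then:
\begin{enumerate}
\item[(a)] $x\ge0$;
\item[(b)] if $x(v)=0$, then $D(v)$ is at least the number of edges $vw$ with $x(w)>0$;
\item[(c)] if $u$ and $v$ are joined by more than $\deg D$ edge-disjoint paths, then $x(u)=x(v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $U$ be the set on which $x$ is minimal. For $v\in U$ we have $D(v)\ge-(Qx)(v)$, which is at least the number of edges from $v$ to $V\setminus U$. Since $D$ is $q$-reduced, $q\in U$. This proves (a) and (b).

Summing $D+Qx\ge0$ over a set $\{v\mid x(v)\le t\}$ shows that at most $\deg D$ edges leave that set. This proves (c).
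\end{proof}

\subsection{Subdivisions and metric gonality}
Let $G^{(k)}$ be obtained by replacing every edge of $G$ by a path of length $k$. We use two known results.

\begin{lemma}[\cite{HKN,Luo}]\label{determining}
A divisor on $G^{(k)}$ has rank at least $r$ if it has a response to every demand of degree $r$ that is supported on $V(G)$.
\end{lemma}

\begin{lemma}[\cite{DSW}]\label{metric}
For all $r\ge1$ we have $\dgon_r(\Gamma(G))=\min_{k\ge1}\dgon_r(G^{(k)})$.
\end{lemma}

A response $x$ on $G$ yields a response on $G^{(k)}$ by interpolating $kx$ linearly along the paths. Thus Lemma~\ref{determining} gives $\dgon_r(G^{(k)})\le\dgon_r(G)$.

In the other direction, we project a divisor $D$ on $G^{(k)}$ to a vector $\overline D\in\R^{V(G)}$. A chip at distance $j$ from $v$ on a subdivided edge $vw$ contributes $1-j/k$ to $\overline D(v)$ and $j/k$ to $\overline D(w)$. The entries of $\overline D$ sum to $\deg D$.

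\begin{lemma}\label{projection}
Suppose that $D+Qx\ge0$ on $G^{(k)}$, and put $\xi=x/k$. Then for all $v\in V(G)$,
\[
\overline D(v)\ge\sum_{e=vw\in E(G)}\bigl(\xi(w)-\xi(v)\bigr).
\]
\end{lemma}
\begin{proof}
Let $\omega(u)$ be the contribution to $\overline D(v)$ of a chip on $u$. Along each subdivided edge leaving $v$, the function $\omega$ decreases by $1/k$ per step. Along all other edges it is constant. Hence
\[
\omega^{\mathsf T}Qx=\sum_{uu'\in E(G^{(k)})}(\omega(u)-\omega(u'))(x(u)-x(u'))
=\sum_{e=vw\in E(G)}(\xi(v)-\xi(w)).
\]
Now use $\omega^{\mathsf T}(D+Qx)\ge0$.
\end{proof}

\section{The gonality sequence is hard}\label{hard}

\subsection{A covering problem}
We reduce from the following $\Sigma_2^p$-complete problem \cite{Stockmeyer,Wrathall}.
\begin{verse}
\textsc{Quantified Unsatisfiability}\\
\textbf{Input:} A formula $\varphi(u,w)$ in conjunctive normal form, where $u=(u_1,\dots,u_n)$.\\
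\textbf{Question:} Is there an assignment $u^*$ such that $\varphi(u^*,\cdot)$ is unsatisfiable?
\end{verse}

We first rephrase this as a problem about destroying all small set covers. Such blocking problems are known to be $\Sigma_2^p$-hard, see \cite{Rutenburg,GW}. We prove the particular form that we need.

\begin{lemma}\label{cover}
From $\varphi$ one can compute in polynomial time a set $Y$ of size $m$, a family $\cS$ of subsets of $Y$ with repetitions, and an integer $r\ge1$ with the following properties, where $K=8m(n+1)^2+1$.
\begin{enumerate}
\item[(a)] Every singleton occurs at least $K$ times in $\cS$. There are $r$ different sets, each occurring at least $K$ times, that together cover $m-1$ elements.
\item[(b)] If $\varphi$ is a yes-instance, one can remove one element from each of $n$ members of $\cS$ so that all singletons still occur and no $r$ members cover $Y$.
\item[(c)] If $\varphi$ is a no-instance, then after deleting any $n$ or fewer members of $\cS$, some $r$ remaining members cover $Y$.
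\end{enumerate}
\end{lemma}
\begin{proof}
Introduce variables $s_0,\dots,s_n$, and a variable $t_\lambda$ for each of the $2n$ literals $\lambda$ of $u_1,\dots,u_n$. For a clause $C$ of $\varphi$, obtain $C'$ by replacing each such literal $\lambda$ by $t_\lambda$. Let $\psi$ be the formula in the variables $w,s,t$ with clauses
\[
\neg s_0,\qquad s_0\vee s_1\vee\dots\vee s_n\vee C',\qquad s_0\vee\neg s_i\vee t_\lambda,
\]
for all clauses $C$, all $1\le i\le n$ and both $\lambda\in\{u_i,\neg u_i\}$.

Let $r$ be the number of variables of $\psi$, and let $Y$ consist of its variables and its clauses. For a literal $\ell$, let $S_\ell$ consist of the variable of $\ell$ and the clauses containing $\ell$. The family $\cS$ has one copy of each $S_{t_\lambda}$. It has $K$ copies of $S_\ell$ for each literal $\ell$ of the variables $w,s$, and $K$ copies of each singleton.

The set $S_{s_0}$ and the singletons of the other variables cover everything except the clause $\neg s_0$. This proves (a).

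For (b), let $\varphi(u^*,\cdot)$ be unsatisfiable. Remove $t_\lambda$ from $S_{t_\lambda}$ for each $\lambda$ that is false under $u^*$. Suppose that $r$ members still cover $Y$. Every member contains at most one variable, so each chosen member contains exactly one, and none of them was altered. Make $\ell$ true when a copy of $S_\ell$ is chosen, and make the remaining variables false. This satisfies $\psi$, and $t_\lambda$ is true only if $\lambda$ is true under $u^*$. It follows that all $s_i$ are false. Hence $\varphi(u^*,\cdot)$ is satisfied, a contradiction.

For (c), first suppose that both $S_{t_{u_i}}$ and $S_{t_{\neg u_i}}$ remain for some $i$. Then $\psi$ is satisfied by making $s_i,t_{u_i},t_{\neg u_i}$ true and all other variables false. Otherwise exactly one of these two members remains for every $i$. This determines an assignment $u^*$. Satisfy $\varphi(u^*,\cdot)$, give $t_\lambda$ the value of $\lambda$, and make all $s_i$ false. This also satisfies $\psi$. In either case the assignment gives a cover by $r$ sets, with singletons for the false $t_\lambda$. Since $K>n$, a copy of each of these sets remains.
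\end{proof}

\subsection{$\Sigma_2^p$-hardness}
From now on, different copies of a set are different members of $\cS$. Let $I$ be the number of pairs $(S,y)$ with $y\in S\in\cS$. Define, in this order,
\begin{gather*}
\nu=|\cS|+2I+3m+3,\qquad \beta=4r\nu,\qquad \alpha=(n+1)\beta,\\
d_0=(I+n)\beta+(m-1)\alpha+r\nu,\qquad N=4Id_0,\qquad W=rN,\qquad d=(m+1)rW+d_0.
\end{gather*}

\begin{construction}
The graph $\widehat G$ has a vertex $q$, a vertex for each $S\in\cS$ and a vertex for each $y\in Y$. We call these \emph{nodes}. To add a \emph{port} of a node is to add a new vertex joined to that node by $d+1$ parallel edges. We add the following parts.
\begin{enumerate}
\item For every pair $y\in S$, a \emph{link}: a port of $S$ and a port of $y$, joined to each other by $\beta$ edges.
\item A \emph{collector}: a port $c$ of $q$, and for every $y\in Y$ a port $c_y$ of $y$ joined to $c$ by $\alpha$ edges.
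\item For each of the $m+1$ groups of nodes $\cS$ and $\{y\}$, $y\in Y$, a port of $q$ called the \emph{hub} of the group. Each node of the group gets $N$ ports called \emph{switches}, each joined to the hub by $r$ edges. Each hub also gets $d+r$ new neighbours called \emph{dummies}, each joined only to that hub, by $W$ edges.
\end{enumerate}
\end{construction}

The graph $\widehat G$ can be built in polynomial time. Exactly $\nu$ of its vertices are neither switches nor dummies. Informally, the opponent selects sets by demanding chips on their switches. The links then make the covered elements draw chips from the collector, which can afford all elements but one. The divisor has enough spare chips to disable $n$ links.

\begin{lemma}\label{yes}
If $\varphi$ is a yes-instance, then $\dgon_r(\widehat G)\le d$.
\end{lemma}
\begin{proof}
Call a link \emph{disabled} if it belongs to one of the $n$ pairs $(S,y)$ removed in Lemma~\ref{cover}(b). Put $r$ chips on every vertex other than the switches and dummies. In addition, put
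\begin{itemize}
\item $rW$ chips on every hub;
\item $(m-1)\alpha$ chips on $c$;
\item $\beta$ chips on the port of $S$ in every link $(S,y)$;
\item $\beta$ chips on the port of $y$ in every disabled link $(S,y)$.
\end{itemize}
The resulting divisor $D$ has degree $d$.

Let $F$ be a demand of degree $r$. Let $A_0$ be the set of nodes that have a switch in the support of $F$. Obtain $A$ from $A_0$ by adding each $y$ that has a link, not disabled, to some $S\in A_0$. Since $|A_0|\le r$, Lemma~\ref{cover}(b) gives $|A\cap Y|\le m-1$. Let $x$ be $1$ on the nodes of $A$, on their ports and on the dummies in the support of $F$, and let $x$ be $0$ elsewhere.

Under $x$, no switch or dummy loses chips, and those in the support of $F$ gain at least $r$. Every other vertex has $r$ chips set aside for $F$. It remains to check that its additional chips cover its losses.

A hub loses $W$ chips for each node of its group in $A$ and for each of its dummies in the support of $F$. There are at most $r$ of these in total. For the group $\cS$ this is immediate. For a group $\{y\}$, note that $y\in A$ forces $F$ to have a chip on some switch. The vertex $c$ loses $\alpha|A\cap Y|\le(m-1)\alpha$ chips. In a link, the port of $S$ loses at most $\beta$ chips. The port of $y$ loses $\beta$ chips only if $S\in A$ and $y\notin A$, and then the link is disabled. No other vertex loses chips. Hence $D+Qx\ge F$.
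\end{proof}

\begin{lemma}\label{no}
If $\varphi$ is a no-instance, then $\dgon_r(\widehat G^{(k)})>d$ for every $k\ge1$.
\end{lemma}
\begin{proof}
Suppose that $D$ is an effective $q$-reduced divisor on $\widehat G^{(k)}$ of degree at most $d$ and rank at least $r$. We normalise all responses by $x(q)=0$ and write $\xi=x/k$. By Lemma~\ref{script}, $\xi\ge0$, and $\xi$ takes the same value on a node and on all its ports.

\medskip\noindent\emph{Step 1: the hubs hold almost all chips.}
Call a dummy or switch \emph{clean} if $D$ has no chips on it and none in the interior of the subdivided edges incident to it. Every hub has at least $r$ clean dummies.

Suppose that a clean vertex $v$ lies in the support of a demand with response $x$. Then $(Qx)(v)>0$, so $x$ strictly decreases in the first step of some subdivided edge leaving $v$. At the interior vertices of this path $Qx\ge0$, which means that $x$ is concave along it. Thus $x$ decreases in all $k$ steps, and
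\begin{equation}\label{trigger}
\xi(v)\ge1.
\end{equation}

Demand one chip on each of $r$ clean dummies of a hub. Each of the $rW$ paths from the hub to these dummies has a step from a vertex with $x=0$ to a vertex with $x>0$. These paths carry no chips except on the hub. By Lemma~\ref{script}(b), the hub therefore holds at least $rW$ chips.

Consequently at most $d_0<N$ chips lie outside the hubs, and every node other than $q$ has a clean switch. Moreover, $\overline D(z)\le rW+d_0$ for every hub $z$, and the sum of $\overline D$ over the vertices other than hubs is at most $d_0$.

\medskip\noindent\emph{Step 2: the cost of the links.}
Put $\eta=d_0/W\le1/(4I)$. For a node $v\ne q$, demand one chip on a clean switch of $v$ and one on each of $r-1$ clean dummies of the hub of $\cS$. Let $\xi^v$ come from a response. By \eqref{trigger} and by Lemma~\ref{projection} at that hub,
\begin{equation}\label{single}
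\xi^v(v)\ge1,\qquad \sum_{S\in\cS}\xi^v(S)\le1+\eta.
\end{equation}

Fix $y\in Y$, and let $S_1,\dots,S_h$ be the members containing it, so $h\ge K$. In the link $(S_j,y)$, write $\beta a_j$ for the value of $\overline D$ at the port of $S_j$, and $\beta b_j$ for its value at the port of $y$. Number the members so that $b_1\le\dots\le b_h$. Lemma~\ref{projection} at these two ports shows that every response satisfies
\begin{equation}\label{link}
-b_j\le\xi(y)-\xi(S_j)\le a_j.
\end{equation}
Define
\[
X_y=\sum_{j=1}^h(a_j+b_j)-h(1-\eta).
\]

For $i\ne j$, equations \eqref{single} and \eqref{link} give $\xi^{S_i}(y)\ge1-b_i$ and $\xi^{S_i}(S_j)\le\eta$. Hence $a_j\ge1-\eta-b_i$. We use this with $i=1$ for $j\ge2$, and with $i=2$ for $j=1$. Summing gives
\begin{equation}\label{first}
X_y\ge\sum_{j\ge3}(b_j-b_1)\ge0.
\end{equation}
Applying \eqref{single} and \eqref{link} to $\xi^y$ gives $\sum_ja_j\ge h-1-\eta$. Therefore also
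\begin{equation}\label{second}
X_y\ge(K-1)b_2-1.
\end{equation}
Put $X=\sum_yX_y$. The sum of $\overline D$ over the ports of all links is $\beta(I(1-\eta)+X)$.

\medskip\noindent\emph{Step 3: the cost of the collector.}
Let $p$ be the maximum, over all responses to all demands of degree $r$, of the number of $y\in Y$ with $\xi(y)>0$. Take a response attaining $p$. Each of the $p\alpha$ paths from $c$ to a port $c_y$ with $\xi(y)>0$ has a step from $x=0$ to $x>0$. By Lemma~\ref{script}(b), these paths together carry at least $p\alpha$ chips. So the sum of $\overline D$ over the ports of the collector is at least $p\alpha$.

By Step 1, $\beta(I(1-\eta)+X)+p\alpha\le d_0$. Divide by $\beta$, and use $I\eta\le1/4$ and $r\nu/\beta=1/4$. We obtain
\begin{equation}\label{budget}
X+(n+1)(p-m+1)\le n+\tfrac12.
\end{equation}

\medskip\noindent\emph{Step 4: few links are disabled.}
As $p\ge0$, inequality \eqref{budget} gives $X<m(n+1)$. By \eqref{first} we have $X_y\le X$. So for every $y$, inequality \eqref{second} gives
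\[
b_1\le b_2\le\frac{X+1}{K-1}\le\frac1{4(n+1)}.
\]
Call the link $(S_j,y)$ \emph{disabled} if $b_j\ge1$, and let $B$ be the total number of disabled links. A disabled link has $j\ge3$, so summing \eqref{first} over $y$ yields
\begin{equation}\label{disabled}
B\Bigl(1-\frac1{4(n+1)}\Bigr)\le X.
\end{equation}

Call a member of $\cS$ \emph{intact} if none of its links is disabled. Take $r$ intact members, and demand a chip on a clean switch of each. By \eqref{trigger} and \eqref{link}, every response has $\xi(y)>0$ on their union. Thus $p$ is at least the size of that union.

By \eqref{disabled}, $B<2m(n+1)<K$. Each of the $r$ sets in Lemma~\ref{cover}(a) therefore has an intact copy, and $p\ge m-1$. Now \eqref{budget} improves to $X\le n+\frac12$. Since $(n+1)\bigl(1-\frac1{4(n+1)}\bigr)=n+\frac34$, inequality \eqref{disabled} gives $B\le n$.

By Lemma~\ref{cover}(c), some $r$ intact members cover $Y$, so $p=m$. Then \eqref{budget} gives $X<0$, contradicting \eqref{first}.
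\end{proof}

\begin{theorem}\label{hardness}
The problems in Theorem~\ref{main} are $\Sigma_2^p$-hard.
\end{theorem}
\begin{proof}
By Lemmas~\ref{yes} and~\ref{no}, for every $k$ we have $\dgon_r(\widehat G^{(k)})\le d$ if and only if $\varphi$ is a yes-instance. The graph $\widehat G^{(2)}$ is simple and bipartite. The statement for metric graphs follows from Lemma~\ref{metric}.
\end{proof}

\section{The gonality sequence is in $\Sigma_2^p$}\label{member}
For a metric graph, we must bound the precision with which chips are placed. We must also test demands without writing down a large subdivision. Throughout this section, $V$ and $E$ refer to $G$.

Let $D$ be an effective divisor on $G^{(k)}$ of degree at most $d$. Two chips inside the same subdivided edge can be moved apart, within the equivalence class of $D$, until one reaches an end. So we may assume that $D$ consists of an effective divisor $A$ on $V$ and one further chip on each of at most $d$ \emph{marked} edges.

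If the chip on a marked edge $e=vw$ has distance $j$ from $v$, put $p(e,v)=1-j/k$ and $p(e,w)=j/k$. We allow $j=0$ and $j=k$. On unmarked edges put $p(e,v)=p(e,w)=0$. For a demand $F$ of degree $r$ supported on $V$, and for $\xi\in\R^V$, define
\[
\Phi_v(\xi)=A(v)-F(v)+\sum_{e=vw}\bigl\lfloor\xi(v)-\xi(w)+p(e,v)\bigr\rfloor .
\]

\begin{lemma}\label{floors}
The demand $F$ has a response if and only if there is a $\xi\in\R^V$ with $\Phi_v(\xi)\ge0$ for all $v\in V$.
\end{lemma}
\begin{proof}
A chip with $j\in\{0,k\}$ can be counted in $A$ without changing $\Phi$, so assume that $0<j<k$ on marked edges. Fix the values of $x$ on $V$ and put $\xi=x/k$. Let $x_0,\dots,x_k$ be the values of $x$ along a subdivided edge $e$ from $v$ to $w$.

The divisor $D+Qx$ is nonnegative in the interior of this path exactly when the sequence $x_i-\max(0,i-j)$ is concave. Here the second term is omitted if $e$ is unmarked. The first step of a concave integer sequence is at least its average step rounded up, and the last step is at most its average step rounded down. Both bounds can be attained at once. Hence the largest possible contributions of this path to $(Qx)(v)$ and $(Qx)(w)$ are the two floors belonging to $e$, and they can be attained simultaneously.

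This proves the lemma with $\xi$ restricted to $\frac1k\Z^V$. If $\xi$ is real, replacing it by $\lfloor k\xi\rfloor/k$ preserves every inequality $\xi(v)-\xi(w)\ge c$ with $c\in\frac1k\Z$. So no $\Phi_v$ decreases.
\end{proof}

The next lemma is a version of the alternative behind the Riemann--Roch theorem for graphs \cite{BN}.

\begin{lemma}\label{alternative}
Let $R=|V|(r+2|E|)$. The demand $F$ has no response if and only if there is a $\zeta\in\R^V$ with $\Phi_v(\zeta)<0$ for all $v$. In that case, the entries of $\zeta$ can be chosen to be multiples of $1/(k|V|)$ in $[0,R+1]$.
\end{lemma}
\begin{proof}
Suppose that such a $\zeta$ exists. Given $\xi$, choose $v$ maximising $\zeta(v)-\xi(v)$. Then $\Phi_v(\xi)\le\Phi_v(\zeta)<0$, so there is no response.

For the rest of the proof we need an observation. Suppose that $\min\xi=0$ and $\max\xi\ge R$. Then two consecutive values of $\xi$ differ by at least $R/|V|$. Let $U$ be the set of vertices above this gap. As $G$ is connected,
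\[
\sum_{v\in U}\Phi_v(\xi)\ge-r-2|E|+R/|V|=0.
\]
So some $v$ has both $\xi(v)>0$ and $\Phi_v(\xi)\ge0$.

Now suppose that no $\zeta$ exists. Then the closed sets $C_v=\{\xi\mid\Phi_v(\xi)\ge0\}$ cover $\R^V$. Every point of the simplex $\{\xi\ge0\mid\sum_v\xi(v)=|V|R\}$ lies in a set $C_v$ with $\xi(v)>0$. This is clear for interior points, and the observation gives it for boundary points. By the Knaster--Kuratowski--Mazurkiewicz lemma \cite{KKM}, closed sets with this property have a common point. By Lemma~\ref{floors}, there is a response.

Finally, given $\zeta$, subtract a constant so that $\min\zeta=0$. The observation gives $\max\zeta<R$. Replace the distinct fractional parts of the numbers $k\zeta(v)$, in increasing order, by $0,1/|V|,2/|V|,\dots$. This preserves all numbers $\lfloor k\zeta(v)-k\zeta(w)\rfloor$, and hence all $\Phi_v(\zeta)$.
\end{proof}

Earlier bounds on the order of the subdivision were given in \cite{DSW}, and by Christ and Ma \cite{CM} when $(r+1)(g-d+r)\le g$. As in \cite{DSW}, we take a vertex of a polytope. Eliminating the responses first makes the bound independent of $r$ and $G$.

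\begin{lemma}\label{order}
If $\dgon_r(\Gamma(G))\le d$, then $\dgon_r(G^{(k)})\le d$ for some $k\le d!$.
\end{lemma}
\begin{proof}
By Lemma~\ref{metric}, some regular subdivision has a divisor $(A,p)$ of the above form with rank at least $r$. For every demand $F$ of degree $r$ supported on $V$, choose $\xi$ as in Lemma~\ref{floors}. Let $j_F(e,v)$ be the values of the floors in $\Phi_v(\xi)$.

Keep $A$ and these integers fixed, and let the positions of the marked chips vary in a cube $[0,1]^s$, where $s\le d$. Let $P$ be the set of positions for which, for every $F$, the system
\[
\xi(v)-\xi(w)\ge j_F(e,v)-p(e,v)\qquad(v\in V,\ e=vw)
\]
has a real solution. Such a system is solvable exactly when its right-hand sides have nonpositive sum around every simple directed cycle. So $P$ is a nonempty polytope, defined by inequalities with coefficients in $\{0,1,-1\}$ and integer constant terms.

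By Cramer's rule, the coordinates of a vertex of $P$ have a common denominator $k\le s!\le d!$. This vertex defines a divisor of degree at most $d$ on $G^{(k)}$. It has rank at least $r$ by Lemmas~\ref{floors} and~\ref{determining}.
\end{proof}

\begin{theorem}\label{membership}
The problems in Theorem~\ref{main} belong to $\Sigma_2^p$.
\end{theorem}
\begin{proof}
By Lemmas~\ref{determining}, \ref{metric}, \ref{alternative} and~\ref{order}, the inequality $\dgon_r(\Gamma(G))\le d$ is equivalent to the following statement. There exist $k\le d!$ and a divisor $(A,p)$ of degree at most $d$ such that, for all demands $F$ of degree $r$ on $V$ and all $\zeta$ on the grid of Lemma~\ref{alternative}, some $\Phi_v(\zeta)$ is nonnegative.

All these objects have binary descriptions of polynomial length, and $\Phi$ can be evaluated in polynomial time. For $\dgon_r(G)$, use the same statement with $k=1$.
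\end{proof}

Theorems~\ref{hardness} and~\ref{membership} together prove Theorem~\ref{main}.

\section{Conclusion}
Deciding whether a finite or metric graph has a divisor of prescribed degree and at least a prescribed rank is $\Sigma_2^p$-complete. Unless the polynomial hierarchy collapses, this is strictly harder than deciding whether the divisorial gonality is at most a given number.

Several questions remain. Our proof covers regular subdivisions only, so it does not determine the complexity of the stable divisorial gonality sequence, in which every edge may be subdivided differently. It gives no constant-factor hardness of approximation at the second level. Finally, our graphs have first Betti number much larger than $d$. They lie outside the range of Baker's conjecture, which remains open even for $r=1$.

\end{document}
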